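\documentclass[12pt]{scrartcl}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\C{{\mathbb C}}\def\F{{\mathbb F}}\def\N{{\mathbb N}}\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}\def\T{{\mathbb T}}\def\Z{{\mathbb Z}}\def\sss{{\mathbb S}}
\def\cO{{\mathcal O}}\def\smu{{\sss[\mu_{n,+}]}}
\def\supp{{\rm supp}\,}\def\Spec{{\rm Spec}\,}

\begin{document}
\title{Polynomial rings over the absolute base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{their coefficients and their number of variables}
\maketitle

\begin{abstract}
\noindent We study the classification, asked for by Connes and Consani, of the rings of $\smu$-polynomials in several variables. In these rings every element is, in exactly one way, a polynomial whose non-zero coefficients are $n$-th roots of unity. We prove that in characteristic zero such a ring is a hypersurface over $\Z[\mu_n]$, that $n$ belongs to $\{1,2,3,4,6,8,10,12\}$, and that the number of essential variables is bounded. Over the absolute base $\sss$, that is for $n=1$, there are at most three essential variables, and $\Z[U,U^{-1}]$ is an example with two. The first six values of $n$ occur. We do not decide the values $10$ and $12$.
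\end{abstract}

\tableofcontents

\section{Introduction}

The expansion of the integers in base $-2$ with digits $0$ and $1$ is classical (\cite{Kn}), and it is the first instance of a large theory of number systems in rings (\cite{Pe,SSTW}). A.~Connes and C.~Consani read it as the statement that $\Z$ is a ring of polynomials in one variable over the sphere $\sss$, their candidate for $\F_1$. In \cite{CC} they define more generally the rings of $\smu$-polynomials, whose digits are $0$ and the $n$-th roots of unity. They develop the theory in one variable and give examples. At the end of their introduction they pose, as an open question, the classification of these rings in several variables. They link it to Manin's search in \cite{Ma} for the ``absolute Descartes powers'' $\Spec\Z\times\cdots\times\Spec\Z$.

The goal of this article is to bound both parameters of that classification, the coefficients and the number of variables. In positive characteristic one only finds the rings $\F_q[X_1,\ldots,X_k]$, and every finite field and every $k$ occur. In characteristic zero one can always add variables which take no part in the addition, or replace a variable by a monomial. The relevant invariant is therefore the \emph{rank}, namely the rank of the lattice generated by the exponents in the expansion of $1+1$. We obtain the following results.

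$(i)$ A ring of $\smu$-polynomials of characteristic zero is defined over $\Z[\mu_n]$ by a single equation. If the rank is $r$, this equation comes by a monomial substitution from that of a ring of polynomials in $r$ variables (Theorem~\ref{structure}).

$(ii)$ Whatever the number of variables, $n\in\{1,2,3,4,6,8,10,12\}$ (Theorem~\ref{coeff}). The values $1,2,3,4,6,8$ all occur (Proposition~\ref{six}).

$(iii)$ The rank is at most $72$ (Proposition~\ref{rank}), and over $\sss$ it is at most $3$ (Theorem~\ref{three}). Rank $2$ occurs over $\sss$, and rank $3$ occurs over $\sss[\pm1]$ (Section~\ref{examples}).

Thus only finitely many pairs $(n,r)$ occur, and the classification over $\sss$ in any number of variables is reduced to three variables. In particular this class of rings contains no sequence of ``powers'' whose addition involves more and more independent variables. We do not obtain a complete list. We leave open whether $n=10$ and $n=12$ occur and whether rank $3$ occurs over $\sss$. Nor do we enumerate the equations of small rank, which for $n=r=1$ is the old problem of listing the binary canonical number systems.

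The proofs rest on one observation: the equation $f$ has no zero in the open unit polydisc, while its constant term has the small norm $n+1$. We exploit it with tools from the theory of heights. The inequality \eqref{schinzel} is the one behind Schinzel's theorem \cite{Sc}, and the two exceptional algebraic integers of Lemma~\ref{list} belong to the circle of ideas of \cite{Fl}. The use of the quotient of $f$ by its reciprocal polynomial goes back to Salem \cite{Sa} and Smyth \cite{Sm}. Proposition~\ref{rank} is in line with Boyd's expectation \cite{Bo2} that the Mahler measure grows with the dimension. Theorem~\ref{three} combines Clark's measures \cite{Cl} with an argument in the style of Helson \cite{He} on measures with integral Fourier coefficients.

\section{Rings of polynomials and hypersurfaces}

Throughout the paper
$$D=\mu_n\cup\{0\},\qquad q=n+1,\qquad K=\Q(\mu_n),\qquad \cO=\Z[\mu_n].$$
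The elements of $D$ are called digits. A \emph{digit polynomial} is a finite sum $\sum a_JX^J$ with $a_J\in D$. We write $f_J$ for the coefficient of $X^J$ in $f$, and $\Delta(f)$ for the Newton polytope of $f$. Complex conjugation on $K$ commutes with all the embeddings $\sigma:K\to\C$.

\subsection{The residue field}

\begin{defn}[\cite{CC}, \S5]
A ring of $\smu$-polynomials in $k$ variables is a commutative ring $R$, with a homomorphism $\mu_n\to R^\times$ and elements $X_1,\ldots,X_k\in R$, such that evaluation is a bijection from the set of digit polynomials in $k$ variables onto $R$.
\end{defn}

The next statement extends to several variables the first steps of \cite[\S5]{CC}.

\begin{prop}\label{domain}
Let $R$ be such a ring and $\mathfrak m=(X_1,\ldots,X_k)$.

$(i)$ The map $D\to R/\mathfrak m$ is bijective, and $R/\mathfrak m$ is a field. In particular $q$ is a prime power.

$(ii)$ $R$ is a domain and $R_{\mathfrak m}$ has dimension $k$.

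$(iii)$ If $R$ has positive characteristic, then $R=\F_q[X_1,\ldots,X_k]$.
\end{prop}
\proof $(i)$ Every element of $R$ is uniquely of the form $P+X_kz$, where $z\in R$ and $P$ is a digit polynomial in $X_1,\ldots,X_{k-1}$. Hence $X_k$ is not a zero divisor, and $R/X_kR$ is a ring of $\smu$-polynomials in $k-1$ variables. By induction $R/\mathfrak m=D$, a ring whose non-zero elements are invertible.

$(ii)$ We have just seen that $X_k,\ldots,X_1$ is a regular sequence. The graded ring of $\mathfrak m$ is therefore $\F_q[X_1,\ldots,X_k]$ (\cite[Theorem 16.2]{Mat}). A non-zero digit polynomial has a non-zero leading form in this domain, so $R$ is a domain. Since $R$ is finitely generated, $R_{\mathfrak m}$ is regular of dimension $k$.

$(iii)$ The characteristic is the prime dividing $q$, and $D$ is the set of roots of $T^q-T$ in the domain $R$. So $D$ is a subfield and the monomials form a basis over it.\qed

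\subsection{Admissible polynomials}

It is convenient to allow negative exponents. Let $\Lambda$ be a lattice.

\begin{defn}
A non-constant $f\in\cO[\Lambda]$ is \emph{admissible} if the following conditions hold.

$(a)$ The origin is a vertex of $\Delta(f)$, and the constant term $\varpi$ of $f$ is such that $D\to\cO/\varpi\cO$ is bijective.

$(b)$ Every $Q\in\cO[\Lambda]$ can be written $Q=P+fg$, with $g\in\cO[\Lambda]$ and $P$ a digit polynomial.
\end{defn}

By $(a)$, $\varpi$ generates a prime ideal of norm $q$.

\begin{lem}\label{support}
Let $f$ be admissible and $Q=P+fg$ as in $(b)$.

$(i)$ $P$ and $g$ are unique.

$(ii)$ A linear form $\ell$ which is non-negative on $\supp f\cup\supp Q$ is non-negative on $\supp P\cup\supp g$.

$(iii)$ Admissibility does not depend on the choice of the lattice containing $\supp f$.

$(iv)$ If $E$ is an edge of $\Delta(f)$ containing $0$, the part $f_E$ of $f$ supported on $E$ is admissible.
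\end{lem}
\proof Let $w$ be a real linear form, injective on $\Lambda$ and positive on $\Delta(f)\setminus\{0\}$. Order $\Lambda$ lexicographically by $(\ell,w)$, where $\ell=0$ in $(i)$. Then $0$ is the least element of $\supp f$. So if $J$ is the least element of the support of some $g\ne0$, the coefficient $(fg)_J=\varpi g_J$ is a non-zero multiple of $\varpi$. It is thus not a difference of two digits. This proves $(i)$. It also proves $(ii)$, because $\ell(J)<0$ would give $(fg)_J=-P_J$.

For $(iii)$, decompose $\cO[\Lambda]$ along the cosets of a sublattice containing $\supp f$. For $(iv)$, choose $\ell\ge0$ on $\Delta(f)$ vanishing exactly on $E$. For $Q$ supported in $\ker\ell$, apply $(ii)$ and keep the terms of $Q=P+fg$ on which $\ell=0$.\qed

\subsection{The equation of a ring of polynomials}

\begin{thm}\label{structure}
$(i)$ If $f\in\cO[X_1,\ldots,X_k]$ is admissible, then $\cO[X_1,\ldots,X_k]/(f)$ is a ring of $\smu$-polynomials of characteristic zero. Every such ring $R$ arises in this way, from an $f$ which is unique up to a unit of $\cO$.

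$(ii)$ This polynomial $f$ is irreducible over $K$, and its coefficients at the non-zero vertices of $\Delta(f)$ are units. For every embedding $\sigma$, the polynomial $\sigma f$ has no zero in the open unit polydisc.

$(iii)$ The rank $r$ of $R$ is the dimension of $\Delta(f)$. One has $f=f_0(X^{v_1},\ldots,X^{v_r})$, with $f_0\in\cO[Y_1,\ldots,Y_r]$ admissible and $v_1,\ldots,v_r\in\Z^k$ linearly independent.
\end{thm}
\proof The first assertion of $(i)$ follows from Lemma~\ref{support} $(i)$ and $(ii)$, applied to the coordinate forms.

Conversely, let $R$ have characteristic zero. It is a domain, so it contains $\cO$, and $R=\cO[X]/\mathfrak P$ for a prime $\mathfrak P$ with $\mathfrak P\cap\cO=0$. Let $\mathfrak p$ be the kernel of $\cO\to R/\mathfrak m$. The maximal ideal $(\mathfrak p,X_1,\ldots,X_k)$ has height $k+1$ and $R_{\mathfrak m}$ has dimension $k$. Hence $\mathfrak P$ has height one. By Gauss's lemma $\mathfrak P=f\,\mathfrak c^{-1}[X]$, where $f\in K[X]$ is irreducible and $\mathfrak c$ is its content. Setting $X=0$ gives $f(0)\,\mathfrak c^{-1}=\mathfrak p$.

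Let $P$ be the expansion of $2$, and write $2-P=fg$ with $0\neq g\in\mathfrak c^{-1}[X]$. Let $I\ne0$ be a vertex of $\Delta(f)$. Choose a linear form which is maximal on $\supp f$ only at $I$, and maximal on $\supp g$ at a single point $J$. Then $I+J\neq0$ and $f_Ig_J=-P_{I+J}$ is a unit. Since $f_I\in\mathfrak c$ and $g_J\in\mathfrak c^{-1}$, we get $\mathfrak c=(f_I)$. After rescaling $f$ we thus have $\mathfrak c=\cO$, $\mathfrak P=(f)$ and $(f(0))=\mathfrak p$, and all the $f_I$ are units. Multiplication by monomials extends $(b)$ to Laurent polynomials, so $f$ is admissible.

A zero $x$ of $\sigma f$ in the open polydisc would define a ring homomorphism $R\to\C$ bounded by $\prod(1-|x_i|)^{-1}$. This is absurd since $\Z\subset R$. We have proved $(i)$ and $(ii)$.

$(iii)$ Let $L$ be the lattice generated by $\supp f$. By Lemma~\ref{support} $(i)$ and $(iii)$, $P$ is supported in $L$. On the other hand $2-P=fg$ has a non-zero constant term, so $0\in\Delta(g)$ and $\Delta(f)\subset\Delta(2-P)$. Thus $r$ is the rank of $L$. The cone generated by $\supp f$ is pointed, so its dual cone contains a basis of the dual of $L$. We take for $v_1,\ldots,v_r$ the dual basis, and apply Lemma~\ref{support} $(iii)$.\qed

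\section{The coefficients}

By Lemma~\ref{support} $(iv)$, a ring of $\smu$-polynomials of characteristic zero in several variables yields one in a single variable. In the other direction one can always add variables. The possible values of $n$ are therefore independent of $k$. We call $X\in\cO$ a \emph{base} if $T-X$ is admissible.

\subsection{Six values of $n$}

For $n\le6$ the examples below are known number systems (\cite{Kn}, \cite[\S6]{CC}). We have not found the case $n=8$ in the literature.

\begin{prop}\label{six}
For $n=1,2,3,4,6,8$ the following are, respectively, bases of $\cO$:
$$-2,\qquad 3,\qquad -2,\qquad 2+i,\qquad 2+e^{i\pi/3},\qquad 1+\sqrt{-2}.$$
\end{prop}
\proof In each case $X$ has norm $\pm q$ and is prime to $n$, so $D\to\cO/X\cO$ is bijective. All the conjugates of $X$ have the same modulus $\lambda\geq\sqrt3$. Iterate the map $z\mapsto(z-a)/X$, where $a$ is the digit congruent to $z$. Since $(\lambda-1)^{-2}<2$, one reaches an element $z$ with $|\sigma z|^2<2$ for all $\sigma$. As $z\bar z$ lies in $\Z$ or $\Z[\sqrt2]$, it equals $0$ or $1$. So $z$ is $0$ or a root of unity. For $n$ even it is then a digit. For $n$ odd one uses $-a=a+aX$.\qed

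\subsection{The Schur transform}

In the rest of this section we assume $\varphi(n)\ge6$. We let $h=\varphi(n)/2$ be the degree of the real subfield $K^+$, and $N$ the norm from $K^+$ to $\Q$. For totally positive $\alpha,\beta\in K^+$ one has
\begin{equation}\label{super}
N(\alpha+\beta)^{1/h}\ \ge\ N(\alpha)^{1/h}+N(\beta)^{1/h}.
\end{equation}
Let $f\in\cO[T]$ be admissible of degree $d$. By Theorem~\ref{structure} we can take it monic. We set
$$\eta=\varpi\bar\varpi-1,\qquad f^*(T)=T^d\bar f(1/T).$$
Then $N(1+\eta)=q$, and in particular $\eta\ne0$. The roots of each $\sigma f$ have modulus at least $1$, so $\eta$ is totally positive.

\begin{lem}\label{schur}
Let $g=\bar\varpi f-f^*$. Its constant term is $\eta$.

$(i)$ If $g$ is not constant and has leading coefficient $c$, then $\eta^2-c\bar c$ is totally positive.

$(ii)$ If $g$ is constant, then $X=-\varpi$ is a base.

$(iii)$ If $X$ is a base and $\xi\in\mu_n$, then $1-\xi X$ is not a unit.
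\end{lem}
\proof $(i)$ A root of $\sigma f$ on the unit circle would be a root of $\sigma f^*$. Since $f$ is irreducible, this would give $f^*=\bar\varpi f$ and $\eta=0$. So there is no such root. On the circle $|\sigma f^*|=|\sigma f|$, and $|\sigma\varpi|>1$. By Rouch\'e's theorem $\sigma g$ has no zero in the closed disc, whence $|\sigma c|<\sigma\eta$.

$(ii)$ The identity $\bar\varpi f-f^*=\eta$ and its reciprocal $\varpi f^*-f=\eta T^d$ give $f=T^d+\varpi$. One concludes by Lemma~\ref{support} $(iii)$.

$(iii)$ An inverse $z$ of $1-\xi X$ satisfies $z=1+X\xi z$. From an expansion of $z$ one would get a longer one.\qed

\subsection{The possible values of $n$}

\begin{lem}\label{list}
One of the following holds.

$(a)$ $n\in\{7,15\}$ and $\eta=1$.

$(b)$ $n=18$ and $\eta=\delta\bar\delta$, where $\delta=\zeta-\zeta^{-1}$ and $\zeta$ has order $9$.

$(c)$ $n=30$ and $\eta=\delta\bar\delta$, where $\delta=(\zeta-\zeta^{-1})^{\pm1}$ and $\zeta$ has order $15$.
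\end{lem}
\proof By \eqref{super}, $2^h\le n+1$. Since $\varphi(n)\geq\sqrt n$ for $n>6$, this gives successively $n\le256$, $\varphi(n)\le16$, $n\le60$ and $\varphi(n)\le10$. As $n+1$ is a prime power, $n\in\{7,15,16,18,22,24,30\}$. If $\eta=1$ then $q=2^h$, and we are in case $(a)$. Assume now $\eta\ne1$.

The maximum of $y(1-y)^4$ on $[0,1]$ is attained only at $y=1/5$. Taking $y=(x-1)^2/(x+1)^2$ we get, for $x>0$,
\begin{equation}\label{schinzel}
(1+x)^{10}\ \ge\ 5^5x^4(x-1)^2,
\end{equation}
with equality only for $x=(3\pm\sqrt5)/2$. Therefore
\begin{equation}\label{norms}
(q^2/5^h)^5\ \ge\ N(\eta)^4\,N(\eta-1)^2\ \ge\ 1 .
\end{equation}
This excludes $n=7,15,16,22$. For $n=24$ equality holds in \eqref{norms}, which would force $\sqrt5\in\Q(\mu_{24})$. This is false.

Let $n=18$, and let $x^3-e_1x^2+e_2x-e_3$ be the characteristic polynomial of $\eta$. Then $e_1+e_2+e_3=18$, and $e_3\le4$ by \eqref{super}. The prime $3$ is totally ramified in $K^+$, so this polynomial is a cube modulo $3$, and $3$ divides $e_1$ and $e_2$. Hence $e_3=3$. The inequality of the means gives $e_1>4$ and $e_2>6$, so $(e_1,e_2)=(6,9)$. The roots of $x^3-6x^2+9x-3$ are the numbers $2-\zeta^2-\zeta^{-2}$ with $\zeta$ of order $9$. This is case $(b)$.

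Let $n=30$. The left side of \eqref{norms} is less than $9$, so $N(\eta)=1$ and $|N(\eta-1)|\le2$. Let $\chi(x)=x^4-e_1x^3+e_2x^2-e_3x+1$ be the characteristic polynomial of $\eta$. From $\chi(-1)=31$ we get $e_1+e_2+e_3=29$ and $\chi(1)=2e_2-27$. Thus $e_2\in\{13,14\}$. The prime $5$ is totally ramified in $K^+$, so $\chi\equiv(x-a)^4$ modulo $5$ with $a\not\equiv0$. Then $e_2\equiv a^2$, which forces $e_2=14$ and $a\equiv\pm2$. It follows that $e_1\equiv-a$ and $e_3\equiv a$. Since $e_1,e_3\ge4$ and $e_1+e_3=15$, we get $\{e_1,e_3\}=\{7,8\}$. The roots of $x^4-7x^3+14x^2-8x+1$ are the numbers $2-\zeta^2-\zeta^{-2}$ with $\zeta$ of order $15$. This is case $(c)$.\qed

\begin{thm}\label{coeff}
If there exists a ring of $\smu$-polynomials of characteristic zero, in any number of variables, then $n\in\{1,2,3,4,6,8,10,12\}$.
\end{thm}
\proof The listed values are those for which $n+1$ is a prime power and $\varphi(n)\le4$. It remains to exclude the cases of Lemma~\ref{list}.

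We first show that $g$ is constant. Otherwise $\eta^2=c\bar c+\theta$, with both terms totally positive integers. In cases $(a)$ and $(c)$, $\eta$ is a unit and this contradicts \eqref{super}. In case $(b)$, $N(\eta^2)=9$, and \eqref{super} forces $N(c\bar c)=N(\theta)=1$. Modulo the prime of $K^+$ above $3$, an integer is congruent to its norm. We would thus get $0\equiv2$.

So $X=-\varpi$ is a base, and $X\bar X=1+\eta$. Suppose that $X_0\in\cO$ satisfies $X_0\bar X_0=1+\eta$. Since $X$ is prime and $X_0$ has the same norm, $X$ is a unit multiple of $X_0$ or of $\bar X_0$. All the conjugates of this unit have modulus one, so it lies in $\pm\mu_n$. Conjugates of bases are bases. By Lemma~\ref{schur} $(iii)$, it is therefore enough to find one $X_0$ and, for each sign, a unit of the form $1\pm\xi X_0$ with $\xi\in\mu_n$. For $n$ even one sign suffices.

For $n=7$ take $X_0=\zeta+\zeta^2+\zeta^4$ with $\zeta$ of order $7$, so that $X_0^2+X_0+2=0$. The norms from $K$ to $\Q(\sqrt{-7})$ of $1+\zeta X_0$ and of $1-\zeta^{-1}X_0$ are
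$$1+X_0^2+\bar X_0X_0^2+X_0^3=1,\qquad 1-\bar X_0X_0+X_0^3-X_0^3=-1 .$$

For $n=15$ take $X_0=(\sqrt5+\sqrt{-3})/2$ and $j=(-1+\sqrt{-3})/2$. Then
$$|1+jX_0|^2=(3-\sqrt5)/2,\qquad |1-j^2X_0|^2=(3+\sqrt5)/2 .$$

In cases $(b)$ and $(c)$ take $X_0=1+\delta$, which is suitable since $\bar\delta=-\delta$. For $n=18$ the element $1+\zeta X_0=\zeta(1+\zeta)$ is a unit. For $n=30$ the element $1-X_0=-\delta$ is a unit.\qed

\begin{cor}
Let $X$ be a uniformizer of a finite extension of $\Q_p$ with residue field $\F_q$. If the finite sums $\sum[a_j]X^j$, $j\geq0$, of Teichm\"uller representatives form a ring, then $q\in\{2,3,4,5,7,9,11,13\}$. Each of the first six values occurs.
\end{cor}
\proof Such a ring is a ring of $\sss[\mu_{q-1,+}]$-polynomials of characteristic zero. For the examples, complete the rings of Proposition~\ref{six} at $X$.\qed

\section{The number of variables}

In this section $n$ is arbitrary, and $f\in\cO[X_1,\ldots,X_k]$ is admissible of rank $r$. We denote by $\T$ the unit circle. Fix $m\in\Z_{>0}^k$ such that $J\mapsto m\cdot J$ is maximal on $\supp f$ at a single point $I$. By Theorem~\ref{structure} we can assume $f_I=1$. We set $\nu=\varpi\bar\varpi\neq1$ and
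$$f^*=X^I\bar f(X^{-1}),\qquad \psi=f^*/f=\sum\psi_JX^J,$$
where $1/f$ is expanded as a power series. One has $\psi_0=1/\varpi$. All the other exponents of $f^*$ and of $\psi$ satisfy $m\cdot J>0$.

\subsection{A bound for every $n$}

For $\xi\in\T^k$ we write $\xi T^m=(\xi_1T^{m_1},\ldots,\xi_kT^{m_k})$.

\begin{lem}\label{inner}
$(i)$ For all $\sigma$ and $\xi\in\T^k$, the function $T\mapsto\sigma\psi(\xi T^m)$ is a non-constant finite Blaschke product. Consequently $\sum_J|\sigma\psi_J|^2\le1$.

$(ii)$ If $V\subset\Q^k$ is a subspace which does not contain $\supp f$, there exists $J\notin V$ such that $\varpi^2\psi_J$ is a non-zero element of $\cO$.
\end{lem}
\proof $(i)$ One has $\sigma f(\xi T^m)=\xi^I\prod(T-a_i)$ with $|a_i|\ge1$, and $\sigma f^*(\xi T^m)=\prod(1-\bar a_iT)$. The quotient is a Blaschke product. It is not constant, since its value at $0$ does not have modulus one. The inequality follows from Parseval's formula in $T$ and $\xi$.

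$(ii)$ Denote by a subscript $V$ the part of a Laurent polynomial supported in $V$. The Laurent polynomial
$$G=f^*f_V-f^*_Vf=(f^*-f_V^*)f_V-f_V^*(f-f_V)$$
has coefficients in $\cO$ and is supported outside $V$. Suppose $G=0$. Being irreducible, $f$ then divides $f_V$ or $f^*$ in $K[\Z^k]$. It does not divide $f_V\ne0$, because $\Delta(f)$ is not parallel to $V$. If it divided $f^*$, the quotient would be a monomial, since $\Delta(f^*)=I-\Delta(f)$. The lowest and highest terms would then give $\nu=1$. Hence $G\neq0$. Now
$$\psi-f_V^*/f_V=G/(ff_V),$$
and $f_V^*/f_V$ is supported in $V$. For $J\in\supp G$ with $m\cdot J$ minimal we get $\psi_J=G_J/\varpi^2$.\qed

\begin{prop}\label{rank}
One has $r\le\kappa(\kappa-1)$, where $\kappa=q^{2/\varphi(n)}$. For $n=1,2,3,4,6,8,10,12$ this gives respectively $r\le12,\,72,\,12,\,20,\,42,\,6,\,7,\,9$.
\end{prop}
\proof Applying Lemma~\ref{inner} $(ii)$ repeatedly, we find linearly independent $J_1,\ldots,J_r$ such that the $a_i=\varpi^2\psi_{J_i}$ are non-zero integers of $K$. By Lemma~\ref{inner} $(i)$,
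$$\sum_i|\sigma a_i|^2\le\sigma(\nu)\,(\sigma(\nu)-1).$$
Take geometric means over $\sigma$. The geometric mean is superadditive, and that of the $\sigma(\nu)$ is $\kappa$. So the left side gives at least $r$, and the right side at most $\kappa(\kappa-1)$.\qed

\subsection{Positive trigonometric polynomials with integral coefficients}

Let $A$ be a finitely generated abelian group. We view an element $Q\in\Z[A]$ as a function on the compact dual group, and denote by $\|Q\|$ its $L^1$ norm for the Haar probability. We let $\Delta(Q)$ be the convex hull of the image of $\supp Q$ in $A\otimes\R$.

\begin{lem}\label{fejer}
$(i)$ Let $0\ne Q\in\Z[A]$. Then $\|Q\|\geq1$. Moreover $\|Q\|\ge4/\pi$ if $\dim\Delta(Q)\geq1$, and $\|Q\|>3/2$ if $\dim\Delta(Q)\ge2$.

$(ii)$ Let $P\in\Z[A]$ be a non-negative function with constant term $e\in\{1,2,3\}$. Then $\supp P$ generates a subgroup of rank at most $e-1$.
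\end{lem}
\proof Keeping only the terms whose exponents lie in a given coset of a subgroup of $A$ is a convolution with a measure of norm one. It does not increase the norm. When the coset is the subgroup itself, it also preserves positivity.

$(i)$ The first bound holds because $\|Q\|$ dominates the coefficients. Let $W(a_1,\ldots,a_s)$ be the mean of $|\sum a_i\tau_i|$ over $\T^s$. This function is convex and homogeneous, and it is increasing in each $a_i\geq0$. One has $W(1,1)=4/\pi$ and $W(1,1,1)=1.5745\ldots$ (\cite{BNSW}). Suppose that $Q=\sum Q_i$, and that translations multiply the $Q_i$ by independent phases, up to a common factor. Jensen's inequality then gives
\begin{equation}\label{jensen}
\|Q\|\ \ge\ W(\|Q_1\|,\ldots,\|Q_s\|).
\end{equation}

By passing to a face we can assume that $\Delta(Q)$ has dimension $1$ or $2$. Let $\ell:A\to\Z$ be non-constant on $\Delta(Q)$. Keeping the exponents with $\ell\equiv\max\ell$ modulo $\max\ell-\min\ell$ leaves two opposite faces, to which \eqref{jensen} applies. In dimension $1$ this gives $\|Q\|\geq4/\pi$.

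In dimension $2$ we choose $\ell$ so that one of these faces is an edge $[a,b]$. If the other is an edge, $\|Q\|\ge W(4/\pi,4/\pi)=16/\pi^2>3/2$. If it is a vertex $c$, choose $\ell':A\to\Z$ with $\ell'(a)=\ell'(c)\neq\ell'(b)$. Keeping further the exponents with $\ell'\equiv\ell'(a)$ modulo $\ell'(b)-\ell'(a)$ leaves only the terms over $a,b,c$. Then $\|Q\|\ge W(1,1,1)>3/2$.

$(ii)$ The polytope $\Delta(P)$ is symmetric, so its dimension $\rho$ is the rank in question. Assume $\rho\ge1$. Choose $\ell:A\to\Z$ whose maximum $t>0$ on $\Delta(P)$ is attained on a facet. Let $P_0$ and $Q$ be the parts of $P$ on which $\ell=0$ and $\ell=t$. Keeping the exponents with $t\mid\ell$ gives $P_0+Q+\bar Q\ge0$. Translations rotate $Q$ while fixing $P_0$, so $P_0\ge2|Q|$ and $e\ge2\|Q\|$. As $\dim\Delta(Q)=\rho-1$, part $(i)$ gives $e\ge2$ if $\rho=1$, $e>2$ if $\rho=2$, and $e>3$ if $\rho\ge3$.\qed

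\subsection{The base $\sss$}

We shall use Kronecker's theorem in several variables (\cite{Bo1}). It states that an integral Laurent polynomial of Mahler measure one is, up to sign, a monomial times a product of cyclotomic polynomials evaluated at monomials.

\begin{thm}\label{three}
A ring of $\sss$-polynomials of characteristic zero has rank at most $3$.
\end{thm}
\proof Here $\cO=\Z$ and $\varpi=2\epsilon$ with $\epsilon=\pm1$. Set
$$C=f-\epsilon f^*,\qquad H=\frac{1+\epsilon\psi}{1-\epsilon\psi}=1+\frac{2\epsilon f^*}{C}.$$
The constant term of $C$ is $\epsilon$, and its other exponents satisfy $m\cdot J>0$. Hence
$$H=3+2\sum_{m\cdot J>0}p(J)X^J,\qquad p(J)\in\Z .$$
We extend $p$ to $\Z^k$ by $p(-J)=p(J)$, $p(0)=3$, and $p(J)=0$ if $J\neq0$ and $m\cdot J=0$. We shall show that $\supp p$ lies in a subspace $V$ of dimension at most $3$. Then $\psi=\epsilon(H-1)/(H+1)$ is supported in $V$, and $r\le3$ follows from Lemma~\ref{inner} $(ii)$.

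By Lemma~\ref{inner} $(i)$, for each $\xi\in\T^k$ the polynomial $C(\xi T^m)$ has no zero in the open disc. Its constant term is $\pm1$. Jensen's formula, integrated over $\xi$, shows that $C$ has Mahler measure one. So the zero set of $C$ in $\T^k$ is a finite union of sets
$$Z_{v,\zeta}=\{x\mid x^v=\zeta\},$$
where $v\in\Z^k$ is primitive and $\zeta$ is a root of unity. Each of them has $m\cdot v\ne0$, because $C(\xi T^m)$ never vanishes identically.

The rational function $H(\xi T^m)$ has positive real part in the disc, and is purely imaginary on the circle away from the zeros of $C(\xi T^m)$. Therefore
$$H(\xi T^m)=\int_\T\frac{\tau+T}{\tau-T}\,d\lambda_\xi(\tau)$$
for a positive measure $\lambda_\xi$ of mass $3$ carried by these zeros. Push $\lambda_\xi$ forward by $\tau\mapsto\xi\tau^m$ and average over $\xi$. We obtain a positive measure $\lambda$ on $\T^k$, carried by the sets $Z_{v,\zeta}$. Comparing Taylor coefficients shows that its Fourier transform is $p$.

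Let $E\subset Z_{v,\zeta}$ be negligible for the Haar measure of this coset. The circles $\tau\mapsto\xi\tau^m$ are transverse to $Z_{v,\zeta}$, so those which meet $E$ fill a negligible subset of $\T^k$. Thus $\lambda(E)=0$. In particular $\lambda$ gives no mass to the intersection of two distinct sets $Z_{v,\zeta}$.

We can thus write $\lambda=\sum\lambda^v$, a finite sum of non-zero positive measures indexed by pairwise non-proportional vectors $v$. For a suitable integer $M\geq1$, each $\lambda^v$ is absolutely continuous with respect to the Haar measure of the group $\{x\mid x^{Mv}=1\}$. Its Fourier transform $p_v$ is a function on $A_v=\Z^k/\Z Mv$, and it vanishes at infinity by the Riemann--Lebesgue lemma. For $v'\ne v$ the sequence $J+tMv$ tends to infinity in $A_{v'}$. Hence
$$p_v(J)=\lim_{t\to\infty}p(J+tMv)\in\Z .$$
It follows that $p_v$ has finite support in $A_v$. So $\lambda^v$ has a non-negative density in $\Z[A_v]$, whose constant term $e_v=p_v(0)$ is a positive integer, and $\sum e_v=3$.

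By Lemma~\ref{fejer} $(ii)$, the support of $p_v$ generates a subgroup of $A_v$ of rank at most $e_v-1$. Its preimage in $\Z^k$ has rank at most $e_v$. Since $p=\sum p_v$, the support of $p$ spans a subspace of dimension at most $\sum e_v=3$.\qed

\section{Rings of higher rank}\label{examples}

We end by showing that the classification does not reduce to one variable. Let $f\in\cO[X_1,\ldots,X_k]$ satisfy condition $(a)$. For a polynomial $Q$, carrying from the low degrees upward gives a unique identity $Q=P+fS$, where $S\in\cO[[X]]$ and $P$ is a power series whose coefficients are digits. To prove that $f$ is admissible one has to show that the carries die out, that is, that $S$ is always a polynomial.

\subsection{Rank two over $\sss$}

\begin{prop}\label{laurent}
The ring $\Z[U,U^{-1}]$ is a ring of $\sss$-polynomials of rank $2$ in the variables $X=U-1$ and $Y=-1-U^{-1}$. Its addition is determined by
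$$1+1=X+Y+X^2+XY+Y^2+X^2Y+XY^2 .$$
\end{prop}
\proof The ring is $\Z[X,Y]/(f)$ with $f=1+(1+X)(1+Y)$, and the displayed expansion is $2-(1-X-Y)f$. Let $Q=P+fS$ as above. We write $s(i,j)$ for the coefficients of $S$, extended by zero outside $\N^2$.

We first bound $s$. Put $B=1/(2+X)$ and $A=1-B$, so that $1/f=\sum_j(-Y)^jA^jB$. The coefficients of $B$ and $B^2$ are $(-1)^i2^{-i-1}$ and $(-1)^i(i+1)2^{-i-2}$. For the $\ell^1$ norm of the coefficients one finds
$$|B|=|A|=1,\qquad |AB|=1/2,\qquad |A^2|=5/8 .$$
Hence $|1/f|\le1+\sum_{i\geq0}(5/8)^i=11/3$. The coefficients of $1/f$ have sum $1/5$, so the positive ones have sum at most $29/15$, and the negative ones at least $-26/15$. The coefficients of $P$ are $0$ or $1$, and those of $Q/f$ tend to $0$. Since $S=Q/f-P/f$, we get $s\in\{-1,0,1\}$ outside a finite set.

From now on we work far from this finite set and from $\supp Q$. Call $(i-1,j)$, $(i,j-1)$ and $(i-1,j-1)$ the predecessors of $(i,j)$, and let $\Sigma(i,j)$ be the sum of the values of $s$ on them. Then $s=\lfloor-\Sigma/2\rfloor$. Thus $s=1$ exactly when $\Sigma\le-2$, and $s=-1$ exactly when $\Sigma\ge1$. In particular, a point of value $1$ has at least two predecessors of value $-1$ and none of value $1$.

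Let $s(i,j)=1$, and suppose that $s(i-1,j-1)=-1$. By symmetry we can assume $s(i-1,j)=-1$. Then $\Sigma(i-1,j)\ge1$ forces $s(i-2,j)=s(i-2,j-1)=1$. This is impossible, since the second point precedes the first. We have shown that
\begin{equation}\label{corner}
s(i,j)=1\ \Longrightarrow\ s(i-1,j)=s(i,j-1)=-1,\quad s(i-1,j-1)=0 .
\end{equation}
Still assuming $s(i,j)=1$, we now have $s(i-2,j)+s(i-2,j-1)\ge1$. By \eqref{corner} the first term cannot be $1$, so $s(i-2,j-1)=1$. Symmetrically $s(i-1,j-2)=1$. By \eqref{corner} again, $s(i-2,j-2)=-1$. Then $\Sigma(i-1,j-1)=1$, which contradicts $s(i-1,j-1)=0$.

So $s$ takes the value $1$ only finitely often. Far out, a point of value $-1$ has a predecessor of value $1$. Hence $S$ is a polynomial.\qed

\subsection{Rank three over $\sss[\pm1]$}

In the next example the carries follow a majority rule, and the proof is Toom's erosion argument (\cite{To}).

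\begin{prop}
The ring $\Z[X,Y,Z]/(3-X-Y-Z)$ is a ring of $\sss[\pm1]$-polynomials of rank $3$.
\end{prop}
\proof Let $Q=P+fS$ with $f=3-X-Y-Z$. In total degree $t>\deg Q$, the coefficient $s(J)$ of $S$ is the integer nearest to the mean of the three values $s(J-e_i)$, where $e_1,e_2,e_3$ is the standard basis. So the maximum of $|s|$ in degree $t$ is eventually non-increasing, and then equal to a constant $M$.

Suppose $M\geq1$. If $s(J)=M$, at least two of the three values $s(J-e_i)$ equal $M$. For each $i$ one of these two points has the same $i$-th coordinate as $J$. So the maximum of each coordinate on the set $\{s=M\}$ does not increase with $t$, and this set is empty in large degree. The same holds for $\{s=-M\}$, a contradiction. Hence $M=0$.\qed

\begin{rem}{\rm The polynomial $1+(1+X)(1+Y)(1+Z)$ is a natural candidate for rank $3$ over $\sss$, since its faces through the origin are admissible by Proposition~\ref{laurent}. It vanishes at the point of $\T^3$ whose three coordinates are $e^{2\pi i/3}$, so the $\ell^1$ estimate used above is not available. We do not know whether it is admissible.}
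\end{rem}

\end{document}
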